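\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Duk}{D^{\mathrm{uk}}_\ell}
\newcommand{\Dul}{D^{\mathrm{ul}}_\ell}
\newcommand{\Dtl}{D^{\mathrm{tl}}_\ell}

\begin{document}

\title{The parameters of Khovanov codes from one counting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Audoux's theorem on the unknot, unlink and
$(2,\ell)$--torus link quantum codes. In each family, a group of
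symmetries forces the product of the weights of a cycle and of a dual
cocycle to be at least the size of an orbit. The obvious
representatives attain this bound, so a single count gives all the
minimum distances.
\end{abstract}

\section*{Introduction}

Three consecutive terms of a chain complex over $\F_2$, equipped with
bases, determine a quantum code in the sense of Calderbank, Shor and
Steane (\cite{CS},\cite{St}). B.~Audoux applied this construction to
the reduced Khovanov complexes (\cite{Kh1},\cite{Kh2}) of three
families of link diagrams, whose definitions are recalled below. He
obtained the following parameters.

\begin{theo*}[\cite{Aud}]\leavevmode
\begin{enumerate}
\item The $\ell^{\text{th}}$ unknot code has parameters
$\llbracket n_\ell;1;2^\ell\rrbracket$, with
$n_\ell\sim 3^{2\ell+1}/\sqrt{8\pi\ell}$.
\item The $\ell^{\text{th}}$ unlink code has parameters
$\llbracket n_\ell;2^\ell;2^\ell\rrbracket$, with
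$n_\ell\sim\sqrt{3/(2\pi\ell)}\,6^\ell$.
\item For $2\le r\le\ell$, the $(\ell,r)^{\text{th}}$ torus link code
has parameters
\[
\Big\llbracket\, 2^{r-1}\tbinom{\ell}{r}\,;\,1\,;\,
\min\big\{\tbinom{\ell}{r},2^{r-1}\big\}\Big\rrbracket .
\]
For the explicit degree $r=r_\ell$ of Section~\ref{sec:sub} and every
large $\ell$, its length $n$ and minimum distance $d$ satisfy
$d>\sqrt n/1.62$.
\end{enumerate}
In the first two families and in the subfamily $r=r_\ell$, the rows of
the parity check matrices have weight $O(\ln n)$.
\end{theo*}

The difficulty lies in the lower bounds on minimum distances. In
\cite{Aud}, each family has its own argument. For unknots, weights are
followed through Reidemeister moves. For unlinks, there is an
induction on $\ell$. For torus links, exact sequences and mirror
duality are combined with a family of $2^{\ell-1}$ explicit cycles.
Two later papers shed light on these codes. B.~Audoux and A.~Couvreur
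(\cite{AC}) wrote the first two families as tensor powers and proved a
distance theorem for tensor products, which takes as input families of
representatives with small overlaps. A.~Leverrier, V.~Londe and
G.~Z\'emor (\cite{LLZ}) met the third family as the \emph{hemicubic
code}, defined on a cellulation of a real projective space. Their
method is to exhibit sets of cocycles that every non trivial cycle
must meet, and then to do likewise with the roles exchanged.

Here all three families are handled by Lemma~\ref{lem:count}, which
treats cycles and cocycles together. To apply it we only name a group
and an orbit, and check that two weights multiply to the size of the
orbit. For torus links, one cycle and one cocycle are enough. We need
no induction on distances, no distance theorem for products, no
computation of overlaps, and neither the invariance nor the duality of
Khovanov homology. Besides Stirling's formula, the outside facts we
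use are the K\"unneth formula over a field and the mod~$2$ cohomology
of projective spaces.

The ingredients have a history. Bounding a weight by counting
intersections with many representatives of a dual class is common to
\cite{Aud}, \cite{AC} and \cite{LLZ}. Automorphism groups are used for
this purpose, on other codes, in \cite[Section~4]{AC}, and a similar
average over sign changes bounds the size of triangulations in
\cite[Section~10]{DJ}. The tensor decompositions come from \cite{AC},
and our model for torus links is the cellulation dual to that of
\cite{LLZ}. The parity argument on alternating words is the one behind
Ky Fan's lemma (\cite{Fan}, see also \cite{Ziv}). What we add is the
observation that symmetry alone gives the exact distances, on both
sides and in all three families, together with shorter asymptotic
computations.

The first section contains the counting lemma and the second one the
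little that we need about Khovanov complexes. Sections 3, 4 and 5
prove the three items of the theorem in turn. Two analytic estimates
are left to an appendix.

\section{Chain complex codes}

\subsection{From chain complexes to codes}

A \emph{complex} is a finite-dimensional graded $\F_2$--vector space
$C=\bigoplus_iC^i$, with a map $\p$ of degree $+1$ such that $\p^2=0$,
and with a fixed basis of each $C^i$. Basis elements are called
\emph{generators}, and isomorphisms of complexes are required to send
generators to generators. We identify a vector $x$ with the set of
generators that occur in it. Its \emph{weight} is the cardinality
$|x|$. We put $\langle x,y\rangle:=|x\cap y|\bmod 2$ and write $\p^t$
for the transpose of $\p$.

As in \cite{Aud}, \emph{homology} and \emph{cohomology} mean the
graded spaces
\[
\textstyle\bigoplus_i H^i(C):=\Ker\p/\Img\p,\qquad
\bigoplus_i H_i(C):=\Ker\p^t/\Img\p^t .
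\]
Elements of $\Ker\p$ are \emph{cycles} and elements of $\Ker\p^t$ are
\emph{cocycles}. They are \emph{non trivial} if their class is not
zero. Since $(\Ker\p^t)^\perp=\Img\p$ and $(\Ker\p)^\perp=\Img\p^t$,
the form $\langle\cdot,\cdot\rangle$ induces a perfect pairing between
$H^i(C)$ and $H_i(C)$.

The \emph{code of $C$ in degree $i$} is the CSS code whose parity
check matrices are those of $\p\colon C^i\to C^{i+1}$ and
$\p^t\colon C^i\to C^{i-1}$. Its parameters
$\llbracket n;k;d\rrbracket$ are the length $n=\dim C^i$, the
dimension $k=\dim H^i(C)$, and the minimum distance $d$, which is the
least weight of a non trivial cycle or cocycle of degree $i$.

\subsection{Symmetry and minimum distance}

A \emph{symmetry} of $C$ is a permutation of the generators which
preserves degrees and commutes with $\p$.

\begin{defi}
Assume that $H^i(C)\neq0$. We say that $C$ has \emph{type $(a,b)$} in
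degree $i$ if there are a group $G$ of symmetries acting trivially on
$H^i(C)$ and a $G$--orbit $\Omega$ of exactly $ab$ generators such
that
\begin{itemize}
\item[-] $H^i(C)$ is spanned by cycles of weight $a$ contained in
$\Omega$;
\item[-] $H_i(C)$ is spanned by cocycles of weight $b$ contained in
$\Omega$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:count}
If $C$ has type $(a,b)$ in degree $i$, then, in that degree, the least
weight of a non trivial cycle is $a$ and the least weight of a non
trivial cocycle is $b$. In particular $d=\min\{a,b\}$.
\end{lemma}

\begin{proof}
Let $x$ be a cycle and $y$ a cocycle of degree $i$ with
$\langle x,y\rangle=1$, one of them being contained in $\Omega$. For
$g\in G$, the cycle $gx$ is homologous to $x$, so $gx\cap y$ is a non
empty subset of $\Omega$. A given element of $\Omega$ is sent to a
given element of $\Omega$ by exactly $|G|/|\Omega|$ elements of $G$.
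Therefore
\[
|G|\ \le\ \sum_{g\in G}|gx\cap y|\ \le\ |x|\,|y|\,\frac{|G|}{|\Omega|},
\qquad\text{that is,}\qquad |x|\,|y|\ge ab .
\]
A non trivial cycle pairs to $1$ with one of the spanning cocycles of
weight $b$, so its weight is at least $a$. In the same way, a non
trivial cocycle has weight at least $b$. Both bounds are attained in
the spanning families, since $H^i(C)\ne0$.
\end{proof}

\subsection{Tensor products}

The complex $C\otimes C'$ has the tensor products of generators as
generators, and $\p\otimes1+1\otimes\p'$ as differential. The
K\"unneth formula (\cite[Theorem~3.6.3]{Wei}) says that
$[x]\otimes[x']\mapsto[x\otimes x']$ identifies its homology with the
graded tensor product of the homologies of $C$ and $C'$. Applied to
the transposes, it gives the same statement for cohomology.

\begin{lemma}\label{lem:tensor}
Suppose that $C$ and $C'$ have homology only in degrees $i$ and $i'$
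respectively, where they have types $(a,b)$ and $(a',b')$. Then
$C\otimes C'$ has homology only in degree $i+i'$, where it has type
$(aa',bb')$.
\end{lemma}

\begin{proof}
Take the group $G\times G'$ and its orbit $\Omega\times\Omega'$. By
the K\"unneth formula, this group acts trivially on homology, and the
tensor products of the spanning cycles, resp.\ cocycles, span the
homology, resp.\ cohomology. Finally $|x\otimes x'|=|x|\,|x'|$.
\end{proof}

\section{Khovanov homology}

\subsection{The reduced chain complex}

Let $D$ be a link diagram with a marked point away from the crossings.
Each crossing has a $0$--smoothing and a $1$--smoothing. Choosing one
at every crossing gives a \emph{resolution}, which is a union of
circles. The circle through the marked point is \emph{pointed}.

We use the reduced Khovanov complex $C(D)$ in the basis of \cite{Aud},
where Khovanov's labels $1,X$ are replaced by $-:=1$ and $+:=1+X$. A
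generator is a resolution with a sign on each unpointed circle, and
its degree is the number of $1$--smoothings. The differential is the
sum, over the $0$--smoothed crossings $c$, of maps $\p_c$ which change
the smoothing at $c$. Circles away from $c$ keep their labels, and,
signs being multiplied as usual:
\begin{itemize}
\item[(M)] two circles labelled $\e$ and $\eta$ merge into one
labelled $-\e\eta$;
\item[(S)] a circle labelled $\e$ splits into two, and one sums over
the two labellings with product $\e$;
\item[(M$_\bullet$)] a circle merging with the pointed one loses its
label;
\item[(S$_\bullet$)] when a circle splits off the pointed one, one
sums over its two labels.
\end{itemize}
Each row and each column of $\p_c$ has weight at most $2$. This gives
at once:

\begin{lemma}\label{lem:sparse}
If $D$ has $m$ crossings, then the rows of $\p$ and of $\p^t$ have
weight at most $2m$.\qed
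\end{lemma}

\subsection{Connected sums}

For sums made at the marked points, the next statement is due to
Khovanov (\cite{Kh2}). The step which frees the marked point is a form
of the weight-preserving splitting of the unreduced complex found in
\cite{AHK}.

\begin{lemma}\label{lem:sum}
For every connected sum of diagrams, and wherever the marked points
lie, $C(D\#D')\cong C(D)\otimes C(D')$.
\end{lemma}

\begin{proof}
Reach a resolution from the all--$0$ one by changing one smoothing at
a time, and let $\mu$ be the number of merges on the way. It depends
only on the resolution, since the degree and the number of circles
determine the sum and the difference of the numbers of merges and
splits. In each generator, give the pointed circle the sign for which
the product of all labels is $(-1)^\mu$. Rule (M) negates this product
and rule (S) preserves it, so (M$_\bullet$) and (S$_\bullet$) become
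instances of (M) and (S). This description of the complex makes no
reference to the marked point.

We may thus put all marked points where the sum is made. A generator
of $C(D\#D')$ is then a pair of generators with their pointed circles
joined, and $\p_c$ acts on the member of the pair that contains $c$.
\end{proof}

\section{Unknot codes}

For $\ell\ge1$, let $\Duk$ be obtained from a pointed circle by adding
$\ell$ positive and $\ell$ negative curls, that is, by $2\ell$
Reidemeister moves R1. The positions of the curls will not matter. The
\emph{$\ell^{\text{th}}$ unknot code} is the code of $C(\Duk)$ in
degree $\ell$.

Adding a curl amounts to a connected sum with a one-crossing diagram.
Depending on the sign of the crossing, that diagram has one of the
following complexes, which lie in degrees $0$ and $1$:
\[
A\colon\ \F_2^2\to\F_2,\quad e_+\mapsto e,\ \ e_-\mapsto e;
\qquad\qquad
B\colon\ \F_2\to\F_2^2,\quad e\mapsto e_++e_- .
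\]
By Lemma~\ref{lem:sum}, $C(\Duk)\cong(A\otimes B)^{\otimes\ell}$.

\subsection{Length and sparseness}

\begin{prop}
The length satisfies $n_\ell\sim3^{2\ell+1}/\sqrt{8\pi\ell}$, and rows
have weight $O(\ln n_\ell)$.
\end{prop}

\begin{proof}
The length is the coefficient of $t^\ell$ in
$(2+t)^\ell(1+2t)^\ell=(2+5t+2t^2)^\ell$, so
Prop.~\ref{prop:middle} applies. Rows have weight at most $4\ell$ by
Lemma~\ref{lem:sparse}.
\end{proof}

\subsection{Dimension and minimum distance}

\begin{prop}
The dimension is $1$ and the minimum distance is $2^\ell$.
\end{prop}

\begin{proof}
In both $A$ and $B$, let $G$ exchange $e_+$ and $e_-$, and let
$\Omega=\{e_+,e_-\}$. The homology of $A$ is $\F_2$, in degree $0$,
with cycle $e_++e_-$ and cocycle $e_+$. That of $B$ is $\F_2$, in
degree $1$, with cycle $e_+$ and cocycle $e_++e_-$. Any linear action
on $\F_2$ is trivial, so the types are $(2,1)$ and $(1,2)$. By the
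K\"unneth formula and Lemma~\ref{lem:tensor},
$(A\otimes B)^{\otimes\ell}$ has homology $\F_2$ and type
$(2^\ell,2^\ell)$ in degree $\ell$. Lemma~\ref{lem:count} concludes.
\end{proof}

\section{Unlink codes}

For $\ell\ge1$, let $\Dul$ be a pointed connected sum of $\ell$ copies
of the diagram in which one circle lies over another and crosses it
twice. It represents the unlink with $\ell+1$ components. The
\emph{$\ell^{\text{th}}$ unlink code} is the code of $C(\Dul)$ in
degree $\ell$.

The resolutions $00$, $01$, $10$, $11$ of the two-crossing diagram have
$1$, $2$, $2$, $1$ circles. Its complex is therefore
\[
U\colon\ \F_2\to\F_2^4\to\F_2,\qquad
e\mapsto u_1+u_2+u_3+u_4,\quad u_j\mapsto f\quad(1\le j\le4),
\]
and $C(\Dul)\cong U^{\otimes\ell}$ by Lemma~\ref{lem:sum}.

\subsection{Length and sparseness}

\begin{prop}
The length satisfies $n_\ell\sim\sqrt{3/(2\pi\ell)}\,6^\ell$, and rows
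have weight $O(\ln n_\ell)$.
\end{prop}

\begin{proof}
Apply Prop.~\ref{prop:middle} to $(1+4t+t^2)^\ell$. Rows have weight
at most $4\ell$ by Lemma~\ref{lem:sparse}.
\end{proof}

\subsection{Dimension and minimum distance}

\begin{prop}
The dimension and the minimum distance are both $2^\ell$.
\end{prop}

\begin{proof}
The complex $U$ has homology only in degree $1$. Let
$\Omega=\{u_1,u_2,u_3,u_4\}$. Both $H^1(U)$ and $H_1(U)$ consist of
the even subsets of $\Omega$ up to complement, so they have dimension
$2$ and are spanned by pairs. The Klein group, generated by the double
transpositions, is transitive on $\Omega$ and sends each pair to
itself or to its complement. Hence $U$ has type $(2,2)$. By the
K\"unneth formula and Lemma~\ref{lem:tensor}, $U^{\otimes\ell}$ has
homology of dimension $2^\ell$ and type $(2^\ell,2^\ell)$ in degree
$\ell$. Lemma~\ref{lem:count} concludes.
\end{proof}

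\section{$(2,\ell)$--torus link codes}

Let $\Dtl$ be the closure of the two-strand braid with $\ell$ positive
crossings, numbered along the braid, with the marked point on a
closing arc. A $0$--smoothing leaves the two strands parallel and a
$1$--smoothing turns them back. For $2\le r\le\ell$, the
\emph{$(\ell,r)^{\text{th}}$ torus link code} is the code of $C(\Dtl)$
in degree $r$. It only involves the subcomplex $P$ made of the degrees
$\ge1$, so we work in $P$.

\subsection{Homology}

Let $(e_c)$ be the standard basis of $\mathbb{R}^\ell$. For a non zero
vector $v\in\{0,+1,-1\}^\ell$, let $c_1<\dots<c_r$ be its support. The
resolution which is $1$--smoothed exactly at these crossings has $r-1$
unpointed circles, the $j^{\text{th}}$ one running between $c_j$ and
$c_{j+1}$. Label that circle by the sign of $v_{c_j}v_{c_{j+1}}$, and
call the resulting generator $[v]$.

\begin{lemma}\label{lem:model}
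The map $v\mapsto[v]$ identifies the generators of $P$ with the non
zero vectors of $\{0,+1,-1\}^\ell$ up to a global sign. The degree is
the size of the support, and
\begin{equation}\label{eq:diff}
\p[v]=\sum_{c\,:\,v_c=0}\big([v+e_c]+[v-e_c]\big).
\end{equation}
\end{lemma}

\begin{proof}
The products of consecutive non zero entries are arbitrary, and
together with the support they determine $v$ up to sign. Now set an
entry $v_c=0$ to $s=\pm1$. If $c_j<c<c_{j+1}$, the label
$v_{c_j}v_{c_{j+1}}$ is replaced by $v_{c_j}s$ and $sv_{c_{j+1}}$, and
summing over $s$ gives rule (S). If $c<c_1$ or $c>c_r$, a circle
splits off the pointed one with label $sv_{c_1}$ or $v_{c_r}s$, and
summing over $s$ gives rule (S$_\bullet$).
\end{proof}

\begin{prop}\label{prop:hom}
For $2\le r\le\ell$, $H^r(P)\cong\F_2$.
\end{prop}

\begin{proof}
The simplices $\operatorname{conv}\{v_ce_c: v_c\ne0\}$ are the faces
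of the boundary of the cross-polytope
$\operatorname{conv}\{\pm e_1,\dots,\pm e_\ell\}$. Their antipodal
pairs are the cells of a decomposition of $\RP^{\ell-1}$, and
\eqref{eq:diff} is its cellular coboundary mod~$2$. So $H^r(P)$ is the
usual cohomology group $H^{r-1}(\RP^{\ell-1};\F_2)$, which is $\F_2$
for $0\le r-1\le\ell-1$ (\cite[Section~3.2]{Hat}).
\end{proof}

\subsection{Length and dimension}

\begin{prop}
The length is $2^{r-1}\binom{\ell}{r}$ and the dimension is $1$.
\end{prop}

\begin{proof}
There are $\binom{\ell}{r}$ supports, and each carries $2^{r-1}$
generators. The dimension is given by Prop.~\ref{prop:hom}.
\end{proof}

\subsection{Minimum distance}

\begin{prop}\label{prop:torus}
In degree $r$, the complex $P$ has type
$\big(\binom{\ell}{r},2^{r-1}\big)$. The minimum distance is therefore
$\min\big\{\binom{\ell}{r},2^{r-1}\big\}$.
\end{prop}

\begin{proof}
By \eqref{eq:diff}, signed permutations of the coordinates are
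symmetries of $P$. They act trivially on $H^r(P)\cong\F_2$, and the
$2^{r-1}\binom{\ell}{r}$ generators of degree $r$ form one orbit.

Let $y$ be the sum of the $2^{r-1}$ generators with support
$\{1,\dots,r\}$. It is a cocycle, because every $\p[v]$ contains zero
or two of them.

Let $x$ be the sum of the generators of degree $r$ whose non zero
entries alternate in sign. There is one on each support, so
$|x|=\binom{\ell}{r}$ and $\langle x,y\rangle=1$. To see that $x$ is a
cycle, take a generator $[w]$ of degree $r+1$ and read its non zero
entries as a word. The coefficient of $[w]$ in $\p x$ is the number,
mod~$2$, of letters whose deletion leaves an alternating word. If the
word alternates, these letters are the first and the last. Otherwise,
pick two equal neighbouring letters. One of them has to be deleted,
and both choices leave the same word. The number is thus always $0$
or~$2$.

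Since $\langle x,y\rangle=1$, the classes of $x$ and $y$ span the
one-dimensional spaces $H^r(P)$ and $H_r(P)$. This gives the type, and
Lemma~\ref{lem:count} gives the distance.
\end{proof}

\begin{remark}
Projective spaces can be avoided. The $[v]$ whose last non zero entry
is in position at least $j$ span a subcomplex $P_j$. Normalizing
$v_j=+1$ identifies $P_j/P_{j+1}$ with $B^{\otimes(j-1)}$, shifted up
by one degree, whose homology is a single $\F_2$ in degree $j$. Hence
$\dim H^r(P)\le\sum_j\dim H^r(P_j/P_{j+1})=1$, and
$\langle x,y\rangle=1$ gives equality.
\end{remark}

\subsection{Extraction of a subfamily}\label{sec:sub}

The function $h(z):=z\ln(2z)+(1-z)\ln(1-z)$ is strictly convex on
$[0,1]$, with $h(0)=0$ and $h(\frac12)<0<h(1)$. So it has a unique
zero $\alpha_0$ in $(0,1)$, it is negative on $(0,\alpha_0)$, and
$\alpha_0>\frac12$. Put
\[
\lambda:=\frac{2\alpha_0}{1-\alpha_0}>2,\qquad
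t_\ell:=\alpha_0\ell-
\frac{\ln\big(\pi\alpha_0(1-\alpha_0)\ell/2\big)}{2\ln\lambda},
\]
and let $r_\ell$ be an integer nearest to $t_\ell$. This is the degree
chosen in \cite{Aud}, where $t_\ell$ is written
$\alpha_0\ell-\beta_0\ln\ell+\gamma_0$. It lies between $2$ and $\ell$
when $\ell$ is large.

\begin{prop}\label{prop:sub}
For every large $\ell$, the $(\ell,r_\ell)^{\text{th}}$ torus link
code satisfies $d>\sqrt n/1.62$.
\end{prop}

\begin{proof}
Set $\rho:=2^{r_\ell-1}/\binom{\ell}{r_\ell}$. By
Prop.~\ref{prop:ratio},
\[
n/d^2=\max\{\rho,\rho^{-1}\}\sim\lambda^{|r_\ell-t_\ell|}
\le\sqrt\lambda<1.62^2.\qedhere
\]
\end{proof}

\begin{remark}
It is asked in \cite[Section~5.5]{Aud} whether $r_\ell-t_\ell$ is
dense in $[-\frac12,\frac12]$. This holds, because $(t_\ell)$ is dense
mod~$1$. Indeed, if $\alpha_0$ is rational with denominator $q$, then
$t_{qm}$ is congruent to $\gamma_0-\beta_0\ln(qm)$, which tends to
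$-\infty$ by steps tending to $0$. If $\alpha_0$ is irrational and
$\delta>0$, choose $M$ such that $0,\alpha_0,\dots,M\alpha_0$ are
$\delta$--dense mod~$1$. As $t_{\ell+j}-t_\ell\to j\alpha_0$ for each
$j$, the numbers $t_\ell,\dots,t_{\ell+M}$ are $2\delta$--dense for
large $\ell$. In particular, by the proof of Prop.~\ref{prop:sub},
$d\sim\sqrt n$ along a subsequence.
\end{remark}

\subsection{Sparseness}

\begin{prop}
If $r\ge\alpha\ell$ for a fixed $\alpha>0$, and in particular if
$r=r_\ell$ with $\ell$ large, then rows have weight $O(\ln n)$.
\end{prop}

\begin{proof}
They have weight at most $2\ell$ by Lemma~\ref{lem:sparse}, while
$n\ge2^{r-1}$.
\end{proof}

\appendix
\section{Technical proofs}

\begin{prop}\label{prop:middle}
Let $q>2p>0$ and $s:=q+2p$. As $\ell\to\infty$, the coefficient of
$t^\ell$ in $(p+qt+pt^2)^\ell$ is equivalent to
$s^\ell\sqrt{s/(4\pi p\ell)}$.
\end{prop}

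\begin{proof}
We use Laplace's method. With $t=e^{i\theta}$ and
$\theta=u/\sqrt\ell$, the coefficient is
\[
\frac1{2\pi}\int_{-\pi}^{\pi}(q+2p\cos\theta)^\ell\,d\theta
=\frac{s^\ell}{2\pi\sqrt\ell}\int_{-\pi\sqrt\ell}^{\pi\sqrt\ell}
\Big(1-\frac{4p}{s}\sin^2\frac{u}{2\sqrt\ell}\Big)^{\ell}du .
\]
The last integrand is positive and tends to $e^{-pu^2/s}$. It is at
most $e^{-4pu^2/(\pi^2s)}$, since $|\sin(\theta/2)|\ge|\theta|/\pi$ on
$[-\pi,\pi]$. By dominated convergence, the integral tends to
$\sqrt{\pi s/p}$.
\end{proof}

\begin{prop}\label{prop:ratio}
With the notation of Section~\ref{sec:sub},
$2^{r_\ell-1}/\binom{\ell}{r_\ell}\sim\lambda^{r_\ell-t_\ell}$ and
$\lambda<1.62^4$.
\end{prop}

\begin{proof}
Let $z:=r_\ell/\ell=\alpha_0+O(\ln\ell/\ell)$. Since $h(\alpha_0)=0$
and $h'(\alpha_0)=\ln\lambda$, Taylor's formula gives
$\ell h(z)=(r_\ell-\alpha_0\ell)\ln\lambda+O(\ln^2\ell/\ell)$. By
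Stirling's formula,
\[
\ln\frac{2^{r_\ell-1}}{\binom{\ell}{r_\ell}}
=\ell h(z)+\frac12\ln\frac{\pi z(1-z)\ell}{2}+o(1)
=(r_\ell-t_\ell)\ln\lambda+o(1).
\]
For the bound on $\lambda$, note that
$(48/31)^{24}>3.7^8>34000>4.43^7>(31/7)^7$. This says that
$h(24/31)>0$. Hence $\alpha_0<24/31$, and
$\lambda<48/7<6.86<1.62^4$.
\end{proof}

\end{document}
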